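\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ns}{\mathscr{N}}
\newcommand{\Ps}{\mathscr{P}}
\newcommand{\Fs}{\mathscr{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Quantum Period and Dimension]
{The Growth of the Quantum Period and the Dimension of a Fano Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coates, Kasprzyk and Veneziale asked whether the quantum period of a Fano
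variety determines its dimension, and proved this for toric varieties of
Picard rank at most two. We prove it for Fano manifolds on which non-free
rational curves of low degree satisfy a dimension bound. The bound holds for
every Fano $n$-fold of index at least $(n-1)/2$. We show that the non-zero
coefficients of the regularised quantum period have exact order $T^dd^{-n/2}$,
and that the minimal differential equation of the period has a solution
involving $(\log t)^n$. The proof compares descendants with one and with two
point insertions and does not use a mirror. The question remains open for
arbitrary Fano manifolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The quantum period $G(t)=\sum c_dt^d/d!$ of a Fano manifold $X$ is the main
invariant in the approach to classification proposed in \cite{CCGGK}. One
would therefore like to know which properties of $X$ can be recovered from it.
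In \cite{CKV} Coates, Kasprzyk and Veneziale raised this question for the
dimension $n$. For weighted projective spaces and toric varieties of Picard
rank two they deduced from closed formulas that the non-zero coefficients
satisfy
$$
\log c_d=d\log T-\frac n2\log d+B+o(1).
$$
If $X$ has a Laurent polynomial mirror with non-negative coefficients, such an
estimate is the local limit theorem for a random walk (cf.\ \cite{LKH} for
quantum periods under this assumption). In this paper we obtain the exponent
$n/2$ from the geometry of rational curves on $X$, with no formula and no
mirror at hand.

Let $r$ be the index of $X$. Let $R_e\subset X\times X$ be the set of pairs of
points joined by a tree of rational curves of anticanonical degree $e$, both
points lying on non-free components. The expected dimension of the space of
two-pointed curves of degree $e$ is $n+e-1$. We say that $X$ has {\em small
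excess} if
$$
\dim R_e\leq n+e\qquad\text{for $1\leq e\leq n-2-r$.}
$$
This is automatic if $r\geq(n-1)/2$, a range in which Fano manifolds have not
been classified. It also holds if the spaces of stable maps of these degrees
have the expected dimension. Finally it holds for every Fano fourfold, except
those containing a divisor in which any two points are joined by a rational
curve of degree one (cf.\ Example \ref{examples}).

Our main result (Theorem \ref{main}) says that for $X$ of small excess
$$
G(t)\sim A\,t^{-n/2}e^{Tt}\qquad\text{and}\qquad
\log c_d=d\log T-\frac n2\log d+O(1),
$$
the second formula holding for all large $d$ with $c_d\neq0$. Thus in this
class the quantum period determines the dimension. In Theorem \ref{log} we show
that $n$ can also be read off from the minimal differential equation of $G$,
as the highest power of $\log t$ in its solutions.

The proof rests on the invariants
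$N(a,b)=\langle\psi^a\pt,\psi^b\pt\rangle$. In \S\ref{descendants} we recall
that their generating series becomes a finite sum of products $f(s)g(t)$ in two
ways: after multiplication by $s+t$, and after applying an Euler operator.

In \S\ref{general points} we study stable maps through very general points.
The interpretation of $c_d$ as a count of curves goes back to Mandel
\cite{Mandel}. Its positivity by means of nefness of $\psi$ is due to OpenAI
\cite{OAI} and Wu \cite{Wu}, after work of Starr described in \cite{Wu}.
The arguments of that section are theirs, adapted to a second marked point.
Wu \cite[Theorem 4.1]{Wu} also proves, under a different dimension bound, that
$N(a,0)$ is positive for some $a$.

In \S\ref{inequalities} we estimate the contribution of irreducible curves to
$N(a,b)$ from above and from below in terms of the $c_d$. These estimates hold
for every Fano manifold. In \S\ref{excess} we show that for $X$ of small
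excess there is no other contribution when $a\equiv-1$ modulo $r$. In
\S\ref{growth} we find that the two factorisations are compatible with the
estimates only for the exponent $n/2$. Here we use Chen's theorem \cite{Chen}
on the formal type of the quantum connection, which is recalled in the Appendix.

We do not answer the question of \cite{CKV} for all Fano manifolds. The
hypothesis enters only through Proposition \ref{enumerative}. Without it,
curves with a non-free component between the two marked points can contribute
to $N(a,b)$, and we are unable to bound their contribution. We also do not treat
singular varieties, and we do not prove that the term $O(1)$ converges.

\section{Point descendants}
\label{descendants}

Throughout, $X$ is a complex Fano manifold of dimension $n\geq1$ and index $r$,
and $\kappa$ is its first Chern class. The {\em degree} of a curve is its
intersection number with $\kappa$. It is divisible by $r$. Let $\Mb_m(d)$ be
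the stack of $m$-pointed stable maps to $X$ of genus zero and degree $d$. Its
virtual dimension is $n+d+m-3$, and $\langle\dots\rangle_d$ denotes integration
over its virtual class. For the standard properties of these invariants we
refer to \cite[Ch.~V, VI]{Manin}.

Let $H$ be the even part of $H^*(X,\C)$, with the Poincar\'e pairing
$(\ ,\ )$. Let $Q$ be small quantum multiplication by $\kappa$, with all
Novikov variables equal to $1$. Let $D$ be the operator which acts on
$H^{2n-2j}(X)$ as multiplication by $j$. For the adjoints we have $Q^*=Q$ and
$D^*=n-D$.

\begin{definition}
(a) Put $G_0=1$, $G_1=0$ and $G_d=\langle\psi^{d-2}\pt\rangle_d$ for $d\geq2$.
The {\em quantum period} is $G(t)=\sum G_dt^d$. We write $c_d=d!\,G_d$.

(b) Put $w_0=\pt$, and for $a\geq1$ define $w_a\in H$ by
$(w_a,\gamma)=\sum_{d\geq1}\langle\psi^{a-1}\pt,\gamma\rangle_d$. We write
$\delta(t)=\sum w_at^a$.

(c) For $a,b\geq0$ put $N(a,b)=\langle\psi^a\pt,\psi^b\pt\rangle_{a+b+n+1}$.
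\end{definition}

Let $\Delta_k$ be the Cartier divisor on $\Mb_2(d)$, pulled back from the stack
of prestable curves with degrees, along which a node separates the two markings
and the side of the first one has degree $k$. By \cite[Theorem 1]{LP} we have,
with rational coefficients,
\begin{equation}
\label{LP}
\begin{aligned}
d\,\psi_1&=\ev_2^*\kappa-\ev_1^*\kappa+\textstyle\sum_k(d-k)\Delta_k,\\
d\,\psi_2&=\ev_1^*\kappa-\ev_2^*\kappa+\textstyle\sum_kk\,\Delta_k.
\end{aligned}
\end{equation}
Their sum gives $\psi_1+\psi_2=\sum\Delta_k$, which holds already on the Artin
stack of two-pointed chains of rational curves \cite[\S10]{Kausz}. The next
lemma is well known; for (c) compare \cite[\S11]{Kausz}.

\begin{lemma}
\label{identities}
{\rm(a)} We have $G=(1,\delta)$ and $t\delta'=(tQ-D)\delta$.

{\rm(b)} We have $(a+b+n+1)N(a,b)=(Qw_a,w_b)$.

{\rm(c)} We have $(s+t)\sum N(a,b)s^at^b=(\delta(s),\delta(t))$.
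\end{lemma}

\begin{proof}
The first equality in (a) is the string equation. If $\gamma\in H^{2j}(X)$,
only the degree $d=a+j$ contributes to $(w_a,\gamma)$. By the divisor equation
$\langle\psi^{a-1}\pt,\kappa,\gamma\rangle_d=d\,(w_a,\gamma)$. By the
topological recursion relation, or by the definition of $Q$ if $a=1$, the left
hand side is $(w_{a-1},Q\gamma)$. Hence $(a+D)w_a=Qw_{a-1}$, which proves (a).

Now let $d=a+b+n+2$. Integrate \eqref{LP} against
$\psi_1^a\psi_2^b\ev_1^*\pt\,\ev_2^*\pt$. The splitting axiom gives
\begin{align*}
d\,N(a+1,b)&=(w_{a+1},(b+1+D)w_{b+1})=(w_{a+1},Qw_b),\\
d\,N(a,b+1)&=((a+1+D)w_{a+1},w_{b+1})=(Qw_a,w_{b+1}).
\end{align*}
This proves (b) except for $N(0,0)$, where it is the divisor equation. Adding
the two lines we obtain $N(a+1,b)+N(a,b+1)=(w_{a+1},w_{b+1})$. Since
$N(a,0)=(w_{a+1},w_0)$ and $(w_0,w_0)=0$, this proves (c).
\end{proof}

The recursion shows that $|w_a|\leq C^a/a!$. So $\delta$ is entire, and
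$$
T:=\limsup_d|c_d|^{1/d}
$$
is finite. Here and below $C$ and $\epsilon$ denote positive constants, which
may change from line to line.

\section{Stable maps through very general points}
\label{general points}

A non-constant map $f:\Pp^1\to X$ is {\em free} if $f^*T_X$ is nef, and
{\em very free} if $f^*T_X$ is ample. We use the following facts
\cite[II.3, V.2]{Kollar}. Free maps have degree at least two. The non-free
maps of degree at most $d$ have their images in a proper closed subset
$B_d\subset X$. At a free map $\Mb_m(d)$ is smooth of the expected dimension
and each $\ev_i$ is smooth. At a very free map $(\ev_1,\ev_2)$ is smooth. Very
free maps exist, since $X$ is Fano.

We fix a very general pair $(x,y)\in X\times X$. Then neither point lies in any
$B_d$, and every map from $\Pp^1$ through both points is very free. We may also
assume that the countably many morphisms to $X\times X$ considered below have
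their generic behaviour over $(x,y)$.

\begin{definition}
Let $F_x(d)\subset\Mb_2(d)$ be the fibre of $\ev_1$ over $x$, and let
$F_{xy}(d)$ be the fibre of $(\ev_1,\ev_2)$ over $(x,y)$. Let
$M_x(d)\subset F_x(d)$ and $M_{xy}(d)\subset F_{xy}(d)$ be the closures of the
loci of maps with smooth domain.
\end{definition}

These closures are empty or of pure dimension $d-1$ and $d-n-1$ respectively.
The fibres carry virtual classes of the same dimensions, obtained by Gysin
pull-back. On the locus of smooth domains they agree with the fundamental
classes \cite{BF}. By excision \cite{Vistoli}, the differences
\begin{equation}
\label{differences}
[F_x(d)]^{\rm vir}-[M_x(d)]\qquad\text{and}\qquad
[F_{xy}(d)]^{\rm vir}-[M_{xy}(d)]
\end{equation}
are rational combinations of integral substacks whose general member has
reducible domain.

\begin{lemma}
\label{nef}
The class $\psi_1$ is nef on $F_x(d)$. Its top power is positive on every
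component of $M_x(d)$ and of $M_{xy}(d)$.
\end{lemma}

\begin{proof}
In a family of curves with markings $p_1,p_2$, the linear system of $\Oo(p_1)$
is an isomorphism near $p_1$ and sends $p_2$ to a different point of $\Pp^1$.
It thus identifies the formal neighbourhood of $p_1$ with that of the origin
in the tangent line at $p_1$. If $z$ is a local coordinate at $x$, the $j$-th
Taylor coefficient of $z\circ f$ is therefore a section of the $j$-th power of
the cotangent line.

Let $S\subset F_x(d)$ be a complete integral curve. If one of these sections is
not identically zero on $S$, then $\psi_1\cdot S\geq0$. Otherwise the component
containing $p_1$ is contracted. Then on a finite cover of $S$ the class
$\psi_1$ is pulled back from some $\Mb_{0,m}$, where it is nef.

A map with smooth domain is determined by its Taylor series. So $\psi_1$ is big
on the components in question, and a nef and big class has positive top power.
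\end{proof}

\begin{definition}
Let $Z\subset F_x(d)$ be an integral closed substack, and consider the domain
of its general member. The {\em path} is the chain of components leading from
$p_1$ to $p_2$. The trees attached to the path are the {\em side branches}.
The {\em root} is the component containing $p_1$. Its {\em exit} is the node at
which the path leaves it, or $p_2$ if there is no such node. The {\em head} is
the union of the root and the side branches attached to it.
\end{definition}

A generically finite proper cover of $Z$ maps to the product of the moduli
stacks of the components, each taken with all its special points. Let $\rho_1$
be the dimension of the image in the factor of the root. The class $\psi_1$ is
pulled back from this factor. If $Z\subset F_{xy}(d)$, define $\rho_2$ in the
same way for the component containing $p_2$, and $\rho_{12}$ for the one or two
components containing the markings. By the projection formula
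\begin{equation}
\label{rank}
\psi_1^a\psi_2^b\cap[Z]=0\quad\text{unless}\quad
a\leq\rho_1,\quad b\leq\rho_2,\quad a+b\leq\rho_{12}.
\end{equation}
For $Z\subset F_x(d)$ we use this with $b=0$ and the first condition only.

\begin{lemma}
\label{root}
{\rm(a)} If the root is not contracted, the attaching point of a side branch of
degree $e$ contributes at most $e-1$ parameters to $\rho_1$.

{\rm(b)} If the root is contracted, it has $l\geq1$ side branches, each of
degree at least two, and $\rho_1\leq l-1$.

{\rm(c)} If the head has degree $d^\circ$, then $\rho_1\leq d^\circ-1$. The
inequality is strict if the root has a side branch or its exit maps to $B_d$.
\end{lemma}

\begin{proof}
(a) A point contributes at most one parameter, and $e\geq1$. If $e=1$, the
branch is a non-free curve, so the attaching point maps to $B_d$. The root
passes through $x\notin B_d$ and has only finitely many such points.

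(b) Stability gives $l\geq1$, and $\dim\Mb_{0,l+2}=l-1$. Each branch has a
non-constant component through $x$, which is free.

(c) For a contracted root this follows from (b). Otherwise the root is free,
say of degree $d_0$, and together with $p_1$ it has at most $d_0-2$ parameters.
The exit adds at most one, and none if it maps to $B_d$. Now apply (a).
\end{proof}

\begin{proposition}
\label{one point}
For $d\geq1$ we have $G_d=\int_{M_x(d)}\psi_1^{d-1}$. Thus $c_d\geq0$, and
$c_d>0$ if and only if there is a free map of degree $d$.
\end{proposition}

\begin{proof}
By the string equation, $G_d$ is the integral of $\psi_1^{d-1}$ over
$[F_x(d)]^{\rm vir}$. If the general member of $Z$ has reducible domain, then
$d^\circ<d$ or the root has a side branch. In both cases $\rho_1<d-1$ by Lemma
\ref{root}. The claim follows from \eqref{differences}, \eqref{rank} and Lemma
\ref{nef}.
\end{proof}

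\section{Irreducible curves through two points}
\label{inequalities}

\begin{definition}
For $a,b\geq0$ and $d=a+b+n+1$ let
$$
P(a,b):=a!\,b!\,d\int_{M_{xy}(d)}\psi_1^a\psi_2^b.
$$
\end{definition}

These numbers do not depend on the very general pair, so $P(a,b)=P(b,a)$. By
Lemma \ref{nef} they are non-negative, and $P(0,b)>0$ if and only if there is a
very free map of degree $b+n+1$.

\begin{lemma}
\label{slide}
For all $a,b\geq0$ we have
$$
P(a,b+1)\leq\Bigl(1+\frac n{a+1}\Bigr)P(a+1,b),\qquad
P(a+1,b)\leq\Bigl(1+\frac n{b+1}\Bigr)P(a,b+1).
$$
\end{lemma}

\begin{proof}
Let $d=a+b+n+2$ and $\mu_k=\int_{M_{xy}(d)}\Delta_k\psi_1^a\psi_2^b$. No
component of $M_{xy}(d)$ lies in $\Delta_k$, so $\mu_k\geq0$ by Lemma
\ref{nef}. From \eqref{LP} we get
\begin{equation}
\label{boundary}
\begin{aligned}
P(a+1,b)&=(a+1)!\,b!\,\textstyle\sum_k(d-k)\mu_k,\\
P(a,b+1)&=a!\,(b+1)!\,\textstyle\sum_kk\,\mu_k.
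\end{aligned}
\end{equation}
On a component of $\Delta_k\cap M_{xy}(d)$ the two heads have degrees at most
$k$ and $d-k$. By \eqref{rank} and Lemma \ref{root} we have $\mu_k=0$ unless
$k\geq a+1$ and $d-k\geq b+1$. In that case also $k\leq a+n+1$ and
$d-k\leq b+n+1$. Inserting these bounds into \eqref{boundary} proves the lemma.
\end{proof}

\begin{lemma}
\label{upper}
For every $b$ there is a constant $C_b$ with $P(a,b)\leq C_b\,c_{a+b+n+1}$ for
all $a$.
\end{lemma}

\begin{proof}
Lemma \ref{slide} gives $P(a,b)\leq(n+1)^bP(a+b,0)$, so we may assume $b=0$.
Let $d=a+n+1$. On $M_x(d)$ the classes $\psi_1$ and $\eta=\ev_2^*\kappa$ are
nef, and $d\psi_1-\eta$ is effective by \eqref{LP}. Replacing $\eta$ by
$d\psi_1$ one factor at a time, we obtain
$$
\int_{M_x(d)}\psi_1^a\eta^n\leq d^n\int_{M_x(d)}\psi_1^{d-1}=d^nG_d.
$$
The fibre of $\ev_2:M_x(d)\to X$ over $y$ is the cycle $M_{xy}(d)$, and
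$\int_X\kappa^n\geq1$. So the left hand side is at least
$\int_{M_{xy}(d)}\psi_1^a$. Hence
$P(a,0)\leq a!\,d^{n+1}G_d\leq(n+1)^{n+1}c_d$.
\end{proof}

\begin{lemma}
\label{glue}
For all $k,b\geq0$ we have $P(k,b)\geq c_k\,P(0,b)$.
\end{lemma}

\begin{proof}
We may assume $k\geq1$ and that the right hand side is not zero. Put $l=b+n+1$
and $d=k+l$. Consider the maps in $F_{xy}(d)$ with two components, a free one
of degree $k$ through $x$ and a very free one of degree $l$ through $y$. For
them $H^1(f^*T_X(-p_1-p_2))=0$. So at these points $F_{xy}(d)$ is smooth over
the stack of prestable curves, and their closure $Z$ is a union of components
of multiplicity one of the divisor $\Delta_k\cap M_{xy}(d)$.

The stack $Z$ is the birational image of the corresponding closure
$Z'\subset M_x(k)\times\Mb_2(l)$, on which $\psi_1$ comes from the first
factor. The closure in $\Mb_2(l)$ of the very free maps is flat over an open
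neighbourhood $U$ of $(x,y)$ in $X\times X$, and we may assume the very free
maps to be dense in each fibre over $U$. Every component of $M_x(k)$ has points
with $(\ev_2,y)\in U$, because $p_2$ may approach $p_1$. Therefore $\psi_2^b$
has the same degree on the general fibre of $Z'$ over that component as on
$M_{xy}(l)$. The projection formula and Proposition \ref{one point} give
$$
\int_Z\psi_1^{k-1}\psi_2^b=G_k\int_{M_{xy}(l)}\psi_2^b.
$$
Now use the first line of \eqref{boundary} with $a=k-1$. All its terms are
non-negative, so
$$
P(k,b)\geq k!\,b!\,l\,G_k\int_{M_{xy}(l)}\psi_2^b=c_k\,P(0,b).\qedhere
$$
\end{proof}

Let $q$ be the greatest common divisor of the $d>0$ with $c_d\neq0$. It is a
multiple of $r$.

\begin{corollary}
\label{lower}
{\rm(a)} For every sufficiently large multiple $e$ of $q$ there is a constant
$C$ with $c_k\leq Cc_{k+e}$ for all $k$. In particular $T>0$.

{\rm(b)} There are $b_1\geq0$ and $\epsilon>0$ with
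$P(k+r-1,l+b_1)\geq\epsilon\,c_kc_l$ for all $k,l\geq0$.
\end{corollary}

\begin{proof}
By Lemma \ref{glue} the set of degrees of very free maps is stable under adding
any $k$ with $c_k>0$. It is not empty, so it contains all large multiples of
$q$. For such a degree $e=b+n+1$ we have
$c_kP(0,b)\leq P(k,b)\leq C_bc_{k+e}$. This proves (a).

For (b) fix $b_0\geq r-1$ with $P(0,b_0)>0$. Lemmas \ref{slide} and \ref{glue}
give
$$
P(0,l+b_0)=P(l+b_0,0)\geq(n+1)^{-b_0}P(l,b_0)\geq\epsilon\,c_l.
$$
A second application of Lemma \ref{glue} yields
$P(k,l+b_0)\geq\epsilon\,c_kc_l$. Finally apply Lemma \ref{slide} $r-1$ times,
and put $b_1=b_0-r+1$.
\end{proof}

\section{Fano manifolds of small excess}
\label{excess}

\begin{definition}
For $e\geq1$ let $R_e\subset X\times X$ be the image under $(\ev_1,\ev_2)$ of
the locus in $\Mb_2(e)$ where both markings lie on non-constant, non-free
components. Let $R_0$ be the diagonal. We say that $X$ has {\em small excess}
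if $\dim R_e\leq n+e$ for $1\leq e\leq n-2-r$.
\end{definition}

\begin{example}
\label{examples}
Let $\iota\geq r$ be the least degree of a rational curve on $X$. Each of the
following conditions implies that $X$ has small excess.
\begin{enumerate}
\item $\iota+r\geq n-1$. Then the sets $R_e$ in question are empty. This covers
the case $r\geq(n-1)/2$, and hence all $X$ with $n\leq3$.
\item For $1\leq e\leq n-2-r$ the dimension of $\Mb_0(e)$ exceeds the expected
one by at most one.
\item The non-free curves of degree at most $n-2-r$ cover a set of dimension at
most $(n+\iota)/2$. This holds if $T_X$ is nef.
\item $n=4$, and there is no prime divisor in which any two points are joined
by a rational curve of degree one. Indeed, only $R_1\subset B_1\times B_1$ has
to be considered. If it has dimension six, it contains $Y\times Y'$ for prime
divisors $Y,Y'\subset B_1$. An irreducible family of curves of degree one which
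covers $Y'$ lies in $B_1$ and hence in $Y'$. So $Y=Y'$.
\end{enumerate}
The toric fourfold $\Pp(\Oo\oplus\Oo(3))$ over $\Pp^3$ does not have small
excess.
\end{example}

\begin{proposition}
\label{enumerative}
Let $X$ have small excess, and let $a\equiv-1$ modulo $r$. Then for all $b$
$$
a!\,b!\,(a+b+n+1)\,N(a,b)=P(a,b).
$$
\end{proposition}

\begin{proof}
Let $d=a+b+n+1$, and let $Z\subset F_{xy}(d)$ be integral with reducible
general domain. By \eqref{differences} and \eqref{rank} it suffices to derive a
contradiction from
$$
a\leq\rho_1,\qquad b\leq\rho_2,\qquad d-n-1\leq\rho_{12}.
$$

Suppose first that both markings lie on one component, of degree $d_0$. It is
very free, so with its two markings it has at most $d_0-n-1$ parameters. There
is at least one side branch, and Lemma \ref{root}(a) gives $\rho_{12}<d-n-1$.

Now suppose that the path has at least two components. We cut the curve into
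three parts, each side branch going with the component to which it is attached.
If the path has non-constant, non-free components, the {\em middle part}
extends from the first of them to the last. Otherwise the middle part is empty,
and we cut at the first node of the path. What remains are a {\em left part}
containing $p_1$ and a {\em right part} containing $p_2$. Let $d_1$, $e$, $d_2$
be the degrees of the left, middle and right part. The images of the two
cutting points form a point of $R_e$.

We claim that $\dim R_e\leq n+e$. This is clear for $e=0$, so let $e\geq1$. If
the left part is larger than the head, then $d_1>d^\circ$ by stability. If it
is equal to the head, the exit maps to $B_d$. In both cases Lemma \ref{root}(c)
gives $a\leq\rho_1\leq d_1-2$. Since $r$ divides both $d_1$ and $a+1$, it
follows that $d_1\geq a+1+r$. In the same way $d_2\geq b+2$. Hence
$e\leq n-2-r$, and the claim follows from the hypothesis.

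The non-constant components of the path in the left part form a two-pointed
chain of free curves, possibly empty. Let their degrees be $k_i$, and let
$k'_j$ be the corresponding degrees in the right part. A free two-pointed curve
of degree $k$ with one prescribed value has $k-1$ parameters. So the pairs of
such chains whose inner ends lie in $R_e$ form a family of dimension at most
$$
\dim R_e+\textstyle\sum(k_i-1)+\sum(k'_j-1).
$$
Requiring the outer ends to be the very general pair $(x,y)$ lowers this bound
by $2n$.

To determine the root with all its special points we need, besides the left
chain, the parameters counted in Lemma \ref{root}(a) or (b). In either case
their number plus $\sum(k_i-1)$ is at most $d_1-1$. The same holds on the
right. Therefore
$$
\rho_{12}\leq\dim R_e-2n+(d_1-1)+(d_2-1)\leq d-n-2,
$$
which is the required contradiction.
\end{proof}

\section{The growth of the quantum period}
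\label{growth}

In this section and the next we assume that $X$ has small excess. Since $G$ is
deformation invariant, it would suffice to assume this for one member of the
deformation family of $X$.

\begin{theorem}
\label{main}
There is a constant $A>0$ such that
$$
G(t)\sim A\,t^{-n/2}e^{Tt}\qquad\text{as $t\to+\infty$.}
$$
Moreover there are constants $\epsilon,C>0$ such that for all large multiples
$d$ of $q$
$$
\epsilon\,T^dd^{-n/2}\leq c_d\leq C\,T^dd^{-n/2}.
$$
\end{theorem}

The proof occupies Lemmas \ref{factor} to \ref{coefficients}.

Let $\E$ be the $\C[t]$-module generated by the coordinates of the functions
$\delta(\zeta t)$ with $\zeta^r=1$. Let $\E_T\subset\E$ consist of the
functions of exponential type at most $T$. By Lemma \ref{expansion} of the
Appendix, for $f\in\E_T$ the function $e^{-Tt}f(t)$ has an asymptotic expansion
$\hat f$ in rational powers of $t$ and integral powers of $\log t$.

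The function $G$ has type exactly $T$, and its coefficients are non-negative.
So it attains its maximum on each circle about $0$ on the positive axis, and
$\hat G\neq0$ by part (b) of that lemma. Thus
\begin{equation}
\label{leading}
G(t)\sim A\,e^{Tt}t^{-\sigma}(\log t)^m
\end{equation}
for some $A>0$, some rational $\sigma$ and some integer $m\geq0$. Every
derivative and every iterated primitive of $G$ is asymptotic to a positive
multiple of $G$.

Put $\theta=s\partial_s+t\partial_t$ and
$h=\sum_{i=0}^{r-1}(-s)^it^{r-1-i}$, so that $(s+t)h=t^r-(-s)^r$. We define
$$
\Ns=\sum_{a\equiv-1\ (r)}\ \sum_{b\geq0}N(a,b)s^at^b,\qquad
\Ps=(\theta+n+1)\Ns,\qquad
\Fs=(s+t)h\,\Ns.
$$
By Proposition \ref{enumerative} the coefficient of $s^at^b$ in $\Ps$ is
$P(a,b)/a!\,b!$ for $a\equiv-1$. Since $(s+t)h$ is homogeneous of degree $r$,
\begin{equation}
\label{relation}
(\theta+n+1-r)\Fs=(s+t)h\,\Ps.
\end{equation}

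\begin{lemma}
\label{factor}
The series $\Ps$ and $\Fs$ lie in $\E_T\otimes\E_T$. We can write
$\Ps=\sum_if_i(s)g_i(t)$, a finite sum, where the Taylor coefficients of all
$f_i,g_i\in\E_T$ are bounded in absolute value by those of
$C(G+G'+\dots+G^{(I)})$ for some $I$.
\end{lemma}

\begin{proof}
Let $\delta_j(s)$ be the sum of the terms $w_as^a$ with $a\equiv j$ modulo $r$.
Its coordinates lie in $\E$. Lemma \ref{identities}(b) and (c) give
$$
\Ps=(Q\delta_{-1}(s),\delta(t)),\qquad
\Fs=\sum_{i=0}^{r-1}(-s)^it^{r-1-i}(\delta_{-1-i}(s),\delta(t)).
$$
So both series lie in $\E\otimes\E$.

If a series is written as $\sum f_i(s)g_i(t)$ with the least possible number of
terms, each $f_i$ is a finite linear combination of its coefficients with
respect to $t$, and each $g_i$ of its coefficients with respect to $s$. By
Lemma \ref{upper} and the symmetry of $P$, every such coefficient of $\Ps$ or
of $\Ns$ is dominated termwise by a multiple of a derivative of $G$. Those of
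$\Fs$ are combinations of those of $\Ns$ with polynomial coefficients.
\end{proof}

Applying $f\mapsto\hat f$ to both factors we obtain formal series $p$ and
$\varphi$ from $\Ps$ and $\Fs$. Their terms are
$s^\alpha t^\beta(\log s)^i(\log t)^j$, with $\alpha,\beta\in\frac1\nu\mathbb Z$
bounded above and $i,j$ bounded. We grade them by $\alpha+\beta$. The
homogeneous components $p_k$, $\varphi_k$ lie in the integral domain
$$
\C[s^{\pm1/\nu},t^{\pm1/\nu},\log s,\log t],
$$
in which the two logarithms are independent variables.

\begin{lemma}
\label{top}
The highest non-zero component of $p$ is
$$
p_{-2\sigma}=(st)^{-\sigma}\pi(\log s,\log t),
$$
where $\pi$ is a polynomial such that $\pi(u,u)$ has degree $2m$.
\end{lemma}

\begin{proof}
By Lemma \ref{factor} the $f_i$ and $g_i$ are $O(G)$ on the positive axis. So
their expansions contain only powers $t^\alpha$ with $\alpha\leq-\sigma$, and
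$t^{-\sigma}$ occurs with at most $m$ logarithms. Hence $p_k=0$ for
$k>-2\sigma$, the component $p_{-2\sigma}$ has the stated form, and
$\pi(u,u)$ has degree at most $2m$.

If $c_k\neq0$, then $k+r-1\equiv-1$ modulo $r$. So by Corollary \ref{lower}(b)
the function $\Ps(t,t)$ is bounded below by $\epsilon$ times a product of two
iterated primitives of $G$. It follows that $\Ps(t,t)\geq\epsilon\,G(t)^2$ for
large $t$. Therefore $\pi(u,u)$ is non-zero of degree exactly $2m$.
\end{proof}

\begin{lemma}
\label{exponent}
In \eqref{leading} we have $\sigma=n/2$ and $m=0$.
\end{lemma}

\begin{proof}
On expansions the operator $\theta$ becomes $T(s+t)+\theta$. So the component
of degree $k$ of \eqref{relation} reads
$$
T(s+t)\varphi_{k-1}+(\theta+n+1-r)\varphi_k=(s+t)h\,p_{k-r}.
$$
Put $k_0=r-1-2\sigma$. By descending induction $\varphi_k=0$ for $k>k_0$. The
equation for $k=k_0+1$ gives $T\varphi_{k_0}=h\,p_{-2\sigma}$. The equation for
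$k=k_0$ then shows that
$$
(\theta+n+1-r)(h\,p_{-2\sigma})=
h\,(st)^{-\sigma}\bigl((n-2\sigma+\partial_1+\partial_2)\pi\bigr)(\log s,\log t)
$$
is divisible by $s+t$.

Substitute for $s^{1/\nu}$ the product of $t^{1/\nu}$ with a $\nu$-th root of
$-1$, leaving the two logarithms unchanged. This kills $s+t$ and sends $h$ to
$rt^{r-1}\neq0$. Hence $(n-2\sigma+\partial_1+\partial_2)\pi=0$. So the
non-zero polynomial $\pi(u,u)$ is annihilated by $n-2\sigma+d/du$. This forces
$\sigma=n/2$ and $\pi(u,u)$ to be constant, so that $m=0$.
\end{proof}

This proves the first assertion of Theorem \ref{main}. For positive multiples
$k$ of $q$ put $\gamma(k)=c_kT^{-k}k^{n/2}$. The second assertion is the
following lemma.

\begin{lemma}
\label{coefficients}
For large $k$ the numbers $\gamma(k)$ are bounded above and bounded away from
zero.
\end{lemma}

\begin{proof}
All indices $k,l,k',l'$ in this proof are multiples of $q$. By Lemma
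\ref{factor} and Corollary \ref{lower}(a) there is a multiple $\ell$ of $q$ with
$$
P(k'+r-1,l'+b_1)\leq C\,c_{k'+\ell}\,c_{l'+\ell}
$$
for all $k',l'$. Let $z$ be large, and let $k,l,k',l'\in[z/2,2z]$ satisfy
$k+l=k'+l'$. We pass from $(k,l)$ to $(k',l')$ in at most $2z$ steps. By Lemma
\ref{slide} each step changes $P(k+r-1,l+b_1)$ by a factor of at most $1+2n/z$.
Together with Corollary \ref{lower}(b) this gives
\begin{equation}
\label{exchange}
\gamma(k)\gamma(l)\leq C\,\gamma(k'+\ell)\gamma(l'+\ell).
\end{equation}

The first assertion of the theorem says that the mean of $c_kT^{-k}$ under the
Poisson weights $e^{-z}z^k/k!$ is asymptotic to a positive multiple of
$z^{-n/2}$. These weights are at least $\epsilon/\sqrt z$ for
$|k-z|\leq2\sqrt z$. Since $\limsup(c_kT^{-k})^{1/k}=1$, the terms with
$|k-z|>z/10$ contribute an exponentially small amount. It follows that for
large $z$
\begin{enumerate}
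\item[(i)] the sum of the $\gamma(k)$ with $|k-z|\leq2\sqrt z$ is at most
$C\sqrt z$,
\item[(ii)] there is a $k$ with $|k-z|\leq z/10$ and $\gamma(k)\geq\epsilon$.
\end{enumerate}

Given a large $k$, use (ii) to choose $l$ with $|l-k|\leq k/10$ and
$\gamma(l)\geq\epsilon$. Put $z=(k+l)/2$. By (i), among the pairs with
$k'+l'=2z$ and $|k'-z|\leq\sqrt z$ there is one with
$\gamma(k'+\ell)+\gamma(l'+\ell)\leq C$. Now \eqref{exchange} gives
$\gamma(k)\leq C$.

Finally, given a large multiple $z$ of $q$, choose $k$ as in (ii). Apply
\eqref{exchange} with $l=k$ and $k'=z-\ell$. Since $\gamma$ is bounded above,
we obtain $\epsilon^2\leq C\gamma(z)$.
\end{proof}

\section{The differential equation of the quantum period}
\label{equation}

Let $L$ be the monic differential operator of least order over $\C(t)$ which
annihilates $G$.

We recall the shape of the solutions of $tf'=(tQ-D)f$ near $t=0$. The
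substitution $f=t^{-D}g$ leads to a system with a simple pole, whose residue is
the nilpotent operator of cup product with $\kappa$. So the solutions are
$$
f_\alpha=t^{-D}S(t)\,t^{\kappa}\alpha\qquad(\alpha\in H),
$$
where $S$ is holomorphic and $S(0)=1$. We have $\delta=f_{\pt}$.

The functions $(1,f_\alpha)=(1,S(t)t^\kappa\alpha)$ form the solution space of
an operator over $\C(t)$, of which $L$ is a right factor. Hence the solutions
of $L$ are polynomials in $\log t$ of degree at most $n$. This much holds for
every Fano manifold.

\begin{theorem}
\label{log}
If $X$ has small excess, then $L$ has a solution of degree exactly $n$ in
$\log t$.
\end{theorem}

\begin{proof}
Let $M\subset H[t]$ be the module of polynomial vectors $v$ with
$(v,\delta)=0$, and let $W\subset H[t]$ be its orthogonal complement. Both are
direct summands. If $e_1,\dots,e_k$ is a basis of $W$, then
$\delta=\sum\phi_ie_i$, where the $\phi_i\in\E$ are linearly independent over
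$\C(t)$.

For every solution $f$ we have $t\partial_t(v,f)=(tv'+(tQ-D^*)v,f)$. Therefore
$M$ is stable under $v\mapsto tv'+(tQ-D^*)v$, and the space $V$ of solutions
orthogonal to $M$ has dimension $k$. The same formula shows that $L(1,f)=0$ for
all $f\in V$.

We claim that $(\delta(-t),f(t))\neq0$ for some $f\in V$. Otherwise
$(\delta(-t),e_j(t))=0$ for all $j$. By the independence of the $\phi_i$, all
the polynomials $(e_i(s),e_j(t))$ are then divisible by $s+t$. By Lemma
\ref{identities}(c) the series $\sum N(a,b)s^at^b$ lies in $\E\otimes\E$, and
so does $\Ns$. As in the proof of Lemma \ref{factor} it follows that
$\Ns\in\E_T\otimes\E_T$. Passing to expansions in $\Ps=(\theta+n+1)\Ns$, we
see that the highest component of $p$ is divisible by $s+t$. This contradicts
Lemma \ref{top}, and the claim follows.

Let $f=f_\alpha\in V$ be as in the claim. Since $Q^*=Q$ and $D+D^*=n$, the
function $t^n(\delta(-t),f(t))$ is constant. Letting $t$ tend to zero, we see
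that its value is the component $\alpha_0$ of $\alpha$ in $H^0(X)$. Thus
$\alpha_0\neq0$. The coefficient of $(\log t)^n$ in the solution $(1,f)$ of $L$
is $\alpha_0\,G(t)\int_X\kappa^n/n!$, which is not zero.
\end{proof}

\begin{corollary}
Let $X$ and $X'$ be Fano manifolds with the same quantum period. If $X$ has
small excess, then $\dim X\leq\dim X'$. If both have small excess, then
$\dim X=\dim X'$.
\end{corollary}

\section{Appendix}
\label{appendix}

Here $X$ is any Fano manifold, and $\E_T\subset\E$ are as in \S\ref{growth}. Up
to the change of variable $t\mapsto-1/t$ and a scalar shift of $D$, the system
$tf'=(tQ-D)f$ is the even part of the quantum connection of $X$. Chen
\cite{Chen} has proved that this connection is of unramified exponential type
with quasi-unipotent regularised monodromy. (For $X$ with a smooth
anticanonical divisor this is due to Pomerleano and Seidel \cite{PS}.) This
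means that for some integer $\nu\geq1$ the system has a basis of formal
solutions at $t=\infty$ of the form
\begin{equation}
\label{formal}
e^{\lambda t}g(t),\qquad\lambda\in\C,\quad
g\in H\otimes\C((t^{-1/\nu}))[\log t].
\end{equation}

\begin{lemma}
\label{expansion}
Let $f\in\E_T$.

{\rm(a)} As $t\to+\infty$, the function $e^{-Tt}f(t)$ has an asymptotic
expansion $\hat f\in\C((t^{-1/\nu}))[\log t]$, which may be differentiated
termwise.

{\rm(b)} If $\hat f=0$, then $f(t)=O(e^{(T-\epsilon)t})$ on the positive axis
for some $\epsilon>0$.
\end{lemma}

\begin{proof}
The functions $\delta(\zeta t)$ together solve a direct sum of systems with
formal solutions of the shape \eqref{formal}. The function $f$ is obtained from
this solution by a linear form with polynomial coefficients. So $f$ satisfies a
scalar equation over $\C(t)$ whose formal solutions have the same shape.

By the theorem of Hukuhara and Turrittin \cite[Theorem 19.1]{Wasow}, in a small
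sector around the positive axis this equation has a basis of solutions
asymptotic to a formal basis. Hence $f$ is a finite sum of functions
$f_\lambda$, where each $e^{-\lambda t}f_\lambda$ has a non-zero expansion in
the sector.

On all but finitely many rays of the sector one of the $f_\lambda$ dominates
the others. Since $f$ has type at most $T$, every $\lambda$ which occurs
satisfies $\operatorname{Re}(\lambda e^{i\tau})\leq T$ for all small real
$\tau$. Therefore $\operatorname{Re}\lambda<T$ or $\lambda=T$. We let $\hat f$
be the expansion of $e^{-Tt}f_T$ if $\lambda=T$ occurs, and zero otherwise.
Both assertions follow, since expansions valid in a sector may be
differentiated.
\end{proof}

\end{document}
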